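\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
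\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\lb}[2]{[#1\,{}_\lambda\,#2]}

\title[$N=2$ and $N=3$ structures on $W$-algebras]{$N=2$ and $N=3$ superconformal structures\\ on quantum and classical $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $N=2$ and $N=3$ extensions of the superconformal structure of an $N=1$ supersymmetric $W$-algebra, classical or quantum, at every noncritical level. For a basic Lie superalgebra $\g$, an $N=2$ extension exists if and only if $\g$ has even rank and the defining $\osp(1|2)$ lies in an $\sll(2|1)$-subalgebra. We also obtain $N=3$ $W$-algebras from $\osp(4m-2|4m-2)$ for all $m\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

A supersymmetric (SUSY) vertex algebra is a vertex algebra whose translation operator is the square of an odd derivation. The notion goes back to Kac \cite{Kac}, and Heluani and Kac \cite{HK} developed it for any number $N$ of such derivations. Hamiltonian reduction is a rich source of examples with $N=1$. It attaches a SUSY $W$-algebra to a basic Lie superalgebra $\g$ and an odd nilpotent $f$ in an $\osp(1|2)$-subalgebra. These algebras arose in physics \cite{DRS,MR} and were constructed rigorously in \cite{MRS} (quantum case) and \cite{Suh} (classical case). At noncritical level they have an $N=1$ superconformal vector \cite{Song}, and they differ from ordinary $W$-algebras by free fields \cite{GSS,LSS}.

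Physicists related a second supersymmetry to $\sll(2|1)$. For Toda theories this was done in \cite{EH,DRS}. Ragoucy, Sevrin and Sorba \cite{RSeS} studied general $\sll(2|1)$-embeddings with a view to string theory, and Ahn, Ivanov and Sorin \cite{AIS} carried out classical reductions in $N=2$ superspace.

On the mathematical side, Ragoucy, Song and Suh \cite[Theorems 5.2, 5.5]{RSS} proved that the classical principal $W$-algebras of $\sll(n+1|n)$ are $N=2$ superconformal. They expected the same for every $\sll(2|1)$-embedding, and they asked for $W$-algebras with $N=3$. Creutzig, Kovalchuk, Linshaw, Song and Suh \cite{CKLSS} treated the quantum principal $W$-algebra of $\sll(n+1|n)$ and cosets of hook-type $W$-algebras of type $A$; see also \cite{CKLSS2}. To our knowledge these are the most general results so far.

In this paper we settle the $N=2$ question for all $\g$ and $f$. By an $N=2$ or $N=3$ structure on a SUSY $W$-algebra we mean one that extends its standard $N=1$ superconformal vector. The following statements hold at every noncritical level, in both the classical and the quantum case (Theorems \ref{thm:bij}, \ref{thm:main} and \ref{thm:N3}).
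\begin{itemize}
\item The $N=2$ structures are in bijection with the Manin triples on the degree zero subalgebra $\g(0)$ that are \emph{adapted} to $f$.
\item An $N=2$ structure exists if and only if $\g$ has even rank and $\osp(1|2)$ lies in an $\sll(2|1)$-subalgebra. So the expectation of \cite{RSS} is true in even rank and false in odd rank. For $\sll(m|n)$ with $m+n$ odd, and for $\psl(n|n)$, every $f$ gives an $N=2$ structure.
\item The $N=3$ structures are in bijection with the pairs of adapted Manin triples that satisfy one operator identity on $\g(0)$. Such pairs exist for an $\osp(3|2)$-embedding in $\osp(4m-2|4m-2)$, for each $m\geq2$.
\end{itemize}
Theorem \ref{thm:ordinary} gives the corresponding list of ordinary quantum $W$-algebras, and Corollary \ref{cor:free} extends the free generation statement of \cite[Theorem 5.2]{RSS}. We do not address whether the generators can be chosen primary.

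The link between Manin triples and $N=2$ structures on SUSY \emph{affine} algebras is due to Spindel, Sevrin, Troost and Van Proeyen \cite{SSTV} and Parkhomenko \cite{Par}. See also \cite{Get}, and \cite{CRS,CSY} for Lie superalgebras. The new step is to decide which of these structures lie in the image of the Miura map. This needs only conformal weights up to $\frac32$, so no explicit $\lambda$-brackets of the $W$-algebra are used.

Section \ref{sec:Lie} contains the Lie theory. Section \ref{sec:VA} gives criteria for $N=2$ and $N=3$ structures and applies them to SUSY affine algebras. Section \ref{sec:W} describes SUSY $W$-algebras in low weight. The main theorems are in Section \ref{sec:main}, and open questions are in Section \ref{sec:open}. The longer proofs are collected in the appendix.

\section{$\osp(1|2)$, $\sll(2|1)$ and $\osp(3|2)$-embeddings}\label{sec:Lie}

Throughout, $\g$ is one of $\sll(m|n)$ with $m\neq n$, $\psl(n|n)$, $\osp(m|2n)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$. It carries a nondegenerate even supersymmetric invariant form $(\cdot|\cdot)$, and its rank is the rank of $\g_{\bar0}$. We fix an $\osp(1|2)$-subalgebra with basis $H,E,F,e,f$, where
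\[
[H,E]=E,\quad [H,F]=-F,\quad [E,F]=2H,\quad [H,f]=-\tfrac12f,\quad [f,f]=-2F,\quad e=[E,f].
\]
As in \cite{RSS}, we always assume $(E|F)\neq0$. Let $\g(j)$ be the $j$-eigenspace of $\ad H$, and put $\g^f=\ker\ad f$ and $\g^f(j)=\g^f\cap\g(j)$. Then $\g^f(0)$ is the centralizer of $\osp(1|2)$. The form is nondegenerate on it, because finite-dimensional $\osp(1|2)$-modules are completely reducible.

\subsection{Adapted Manin triples}

A \emph{Manin triple} on a Lie superalgebra $\fl$ with a nondegenerate invariant form is an ordered decomposition $\fl=\fl_+\oplus\fl_-$ into isotropic subalgebras. Its \emph{involution} is the operator $A$ equal to $\pm1$ on $\fl_\pm$. It is even and skew, that is, $(Aa|b)=-(a|Ab)$.

\begin{definition}
A \emph{splitting} of $f$ is a decomposition $f=f_++f_-$ into odd elements of $\g(-\frac12)$ with $[f_+,f_+]=[f_-,f_-]=0$. A Manin triple $\g(0)=\fl_+\oplus\fl_-$ is \emph{adapted} to $f$ if $[f_+,\fl_+]=[f_-,\fl_-]=0$ for some splitting.
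\end{definition}

For an adapted triple, the element $v=f_--f_+$ satisfies
\begin{equation}\label{eq:v}
[f,v]=0,\qquad [f,Aa]=[v,a]\quad\text{for all }a\in\g(0).
\end{equation}
Taking $a=H$ gives $v=2[f,AH]$, so the triple determines its splitting.

\begin{lemma}\label{lem:split}
For any splitting, $E,f_+,f_-$ generate a subalgebra isomorphic to $\sll(2|1)$. Conversely, if $\osp(1|2)$ lies in an $\sll(2|1)$-subalgebra, then $f$ has a splitting.
\end{lemma}

\begin{proof}
We have $[f_+,f_-]=-F$ and $(\ad f_\pm)^2=0$, so $[F,f_\pm]=0$. Hence $f_\pm$ and $e_\pm=[E,f_\pm]$ span $\sll_2$-doublets. Put $h_\pm=[e_\mp,f_\pm]$ and $U=h_--h_+$. Applying $\ad E$ to the brackets of $f_+$ and $f_-$ gives
\[
[e_\pm,f_\pm]=[e_\pm,e_\pm]=0,\qquad h_++h_-=-2H,\qquad [e_+,e_-]=E.
\]
The element $h_\pm$ commutes with $f_\pm$ and $e_\mp$, since these act with square zero. Therefore $\ad U=\pm1$ on $e_\pm$ and $f_\pm$, and $U$ commutes with $E,H,F$. This determines all brackets of $H,E,F,U,e_\pm,f_\pm$, independently of $\g$.

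The odd part of $\sll(2|1)$ is the sum of two abelian submodules over the even part, and the components of $f$ in them form a splitting. This proves the converse. It also shows that the brackets above are those of the simple algebra $\sll(2|1)$.
\end{proof}

\begin{proposition}\label{prop:z}
Fix a splitting. Let $\fz$ be the centralizer of its $\sll(2|1)$, and put $\fm_\pm=[f_\pm,\g(\frac12)]$. If the form is nondegenerate on $\fz$, then $\g(0)=\fm_+\oplus\fz\oplus\fm_-$, and the centralizer of $f_\pm$ in $\g(0)$ is $\fm_\pm\oplus\fz$. In this case the adapted triples with the given splitting are exactly $\fl_\pm=\fm_\pm\oplus\fz_\pm$, where $\fz=\fz_+\oplus\fz_-$ is a Manin triple.
\end{proposition}

\begin{proof}
Let $\fk_\pm$ be the centralizer of $f_\pm$ in $\g(0)$. By invariance, $\fk_\pm=\fm_\pm^\perp$ in $\g(0)$. Since $(\ad f_\pm)^2=0$, the space $\fm_\pm$ is an isotropic ideal of $\fk_\pm$. An element of $\g(0)$ that commutes with $F$ commutes with $E$, so $\fk_+\cap\fk_-=\fz$ and $\fm_++\fm_-=\fz^\perp$. Thus $\fk_\pm\cap\fm_\mp\subset\fz\cap\fz^\perp=0$, which gives both decompositions. Finally, $\fl_\pm=\fl_\pm^\perp\subset\fk_\pm$ forces $\fl_\pm\supset\fm_\pm$, and $\fk_\pm/\fm_\pm\simeq\fz$ as Lie superalgebras with forms.
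\end{proof}

\subsection{Existence}

Up to parity, the simple $\osp(1|2)$-modules are the super exterior powers $R_j=\Lambda^j\CC^{1|2}$, of dimension $2j+1$. Each has an invariant supersymmetric form. For $\g=\osp(V)$ we write $V=\bigoplus_jR_j\otimes M_j$. Then $M_j$ has a nondegenerate even supersymmetric form, and we denote its dimension by $(p_j|2q_j)$.

\begin{theorem}\label{thm:exist}
An adapted Manin triple exists if and only if $\g$ has even rank and $f$ has a splitting. For $\sll(m|n)$ and $\psl(n|n)$, every $f$ has a splitting. For $\osp(V)$, a splitting exists if and only if
\begin{equation}\label{eq:star}
p_j>0\quad\text{for every }j\geq0\text{ such that }\textstyle\sum_{i>j}p_i\text{ is odd.}
\end{equation}
\end{theorem}

\begin{proof}
See Section \ref{app:exist}.
\end{proof}

\subsection{$\osp(3|2)$-embeddings}\label{sec:osp32}

Suppose that $\osp(1|2)\subset\osp(3|2)\subset\g$, where the first inclusion is the standard one. Choose a basis $f_1,f_2,f_3=f$ of $\osp(3|2)\cap\g(-\frac12)$ with $[f_i,f_j]=-2\delta_{ij}F$. Let $r,r'\in\so(3)$ be the elements acting by
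\[
r:(f_1,f_2,f)\mapsto(f_2,-f_1,0),\qquad r':(f_1,f_2,f)\mapsto(-f,0,f_1).
\]
We call the embedding \emph{good} if the $\osp(2|2)$ generated by $E,f,f_1$ has zero centralizer in $\g$, and $r$ is central in $\g^f(0)$.

\begin{proposition}\label{prop:good}
For a good embedding and $j=1,2$, there is a unique adapted triple with $v=\ii f_j$. The involutions $A_1,A_2$ of these triples satisfy $[\ad(\ii\,r'),A_2]=A_2A_1$.
\end{proposition}

\begin{proof}
See Section \ref{app:good}.
\end{proof}

\begin{example}\label{ex:good}\rm
For $m\geq2$, let $\osp(3|2)$ act on $V=\Lambda^m\CC^{3|2}$. From $\CC^{3|2}=\CC^{1|2}\oplus\CC^2$ we get
\[
V=R_m\oplus(R_{m-1}\otimes\CC^2)\oplus R_{m-2},\qquad \g=\osp(V)=\osp(4m-2|4m-2).
\]
Since $\str_{R_j}H^2=(-1)^jj(j+1)/4$, we have $\str_VH^2=(-1)^m/2$, so $(E|F)\neq0$. Moreover $\g^f(0)=\so(2)=\CC r$ and $[r,f_1]\neq0$. Hence the embedding is good.
\end{example}

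\section{Superconformal vertex algebras and Poisson vertex algebras}\label{sec:VA}

\subsection{Basic notation}

We treat vertex algebras (the quantum case) and Poisson vertex algebras (the classical case) together. We write $\lb ab=\sum_{n\geq0}\frac{\lambda^n}{n!}a_{(n)}b$. Juxtaposition denotes the normally ordered product in the first case and the commutative product in the second. In this section $\VV=\bigoplus_{\Delta\in\frac12\ZZ_{\geq0}}\VV_\Delta$ is graded by weight, $\VV_0=\CC$, and $\partial$ is injective in positive weight.

A \emph{superconformal vector} is an odd $G\in\VV_{3/2}$ with
\[
\lb GG=2L+\tfrac c3\lambda^2,\qquad \lb LG=(\partial+\tfrac32\lambda)G,\qquad L_{(0)}=\partial,\qquad L_{(1)}|_{\VV_\Delta}=\Delta .
\]
We fix one and put $D=G_{(0)}$. This is an odd derivation of all products, and $D^2=\partial$. For $\psi\in\VV_{1/2}$ we have
\begin{equation}\label{eq:half}
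G_{(1)}D\psi=\psi,\qquad (D\psi)_{(0)}G=0.
\end{equation}
The first identity follows from $[G_{(1)},G_{(0)}]=2L_{(1)}$. The second then follows by skewsymmetry.

\subsection{From $N=1$ to $N=2$ and $N=3$}

An \emph{$N=2$ structure} is an even $J\in\VV_1$ such that, for some decomposition $G=G^++G^-$,
\begin{equation}\label{eq:N2}
\begin{gathered}
\lb LJ=(\partial+\lambda)J,\qquad \lb JJ=\tfrac c3\lambda,\qquad \lb J{G^\pm}=\pm G^\pm,\\
\lb{G^\pm}{G^\pm}=0,\qquad \lb{G^+}{G^-}=L+(\tfrac12\partial+\lambda)J+\tfrac c6\lambda^2 .
\end{gathered}
\end{equation}
Then $\ii J$ is an $N=2$ superconformal vector in the sense of \cite{HK,RSS}, with second derivation $\tilde D=\ii\,(DJ)_{(0)}$. The next lemma is a variant of criteria in \cite[Section 3]{RSS} and \cite{CSY}.

\begin{lemma}\label{lem:N2}
An even $J\in\VV_1$ is an $N=2$ structure if and only if $G_{(1)}J=0$ and $J_{(0)}^2G=G$.
\end{lemma}

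\begin{proof}
The conditions are clearly necessary, so assume them. Then $L_{(2)}J=G_{(1)}^2J=0$, which gives $\lb LJ$. Skewsymmetry gives $J_{(0)}L=J_{(0)}J=0$ and $\lb JG=-DJ$. Put $G^\pm=\frac12(G\pm J_{(0)}G)$. As $J_{(0)}$ and $J_{(1)}$ commute, $\lb J{G^\pm}=\pm G^\pm$.

Decomposing $\lb GG$ into eigenvectors of $J_{(0)}$, we get $\lb{G^\pm}{G^\pm}=0$ and
\[
\lb{G^+}{G^-}+\lb{G^-}{G^+}=2L+\tfrac c3\lambda^2.
\]
The difference of these two brackets is $\lb G{DJ}=\lb{DG}J-D\lb GJ=(\partial+2\lambda)J$. This gives $\lb{G^+}{G^-}$. Finally, $J_{(1)}J=J_{(1)}G^+_{(1)}G^-=G^+_{(2)}G^-=c/3$.
\end{proof}

An \emph{$N=3$ structure} consists of superconformal vectors $G_1,G_2,G_3=G$ with the same $L$, even elements $K_1,K_2,K_3\in\VV_1$ and an odd $\psi\in\VV_{1/2}$. They are required to be $L$-primary and to satisfy the relations of the $N=3$ superconformal algebra:
\begin{equation}\label{eq:N3}
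\begin{gathered}
\lb\psi\psi=-\tfrac c3,\qquad \lb{K_i}\psi=0,\qquad \lb{G_i}\psi=K_i,\\
\lb{K_i}{K_j}=\epsilon_{ijl}K_l-\delta_{ij}\tfrac c3\lambda,\qquad
\lb{G_i}{K_j}=\epsilon_{ijl}G_l+\delta_{ij}(\partial+\lambda)\psi,\\
\lb{G_i}{G_j}=\delta_{ij}(2L+\tfrac c3\lambda^2)-\epsilon_{ijl}(\partial+2\lambda)K_l .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:N3}
The rule $J_j=\ii K_j$ $(j=1,2)$ is a bijection from $N=3$ structures to pairs $(J_1,J_2)$ of $N=2$ structures with $J_{1(0)}J_{2(0)}G=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:N3} and Lemma \ref{lem:N2}, an $N=3$ structure gives such a pair and is determined by it. Conversely, given a pair, put $K_j=-\ii J_j$, $G_1=-DK_2$, $G_2=DK_1$, $G_3=G$ and $D_i=G_{i(0)}$. By \eqref{eq:N2}, $G_1$ and $G_2$ are superconformal vectors with the same $L$. The same relations give $[D_1,D_3]=[D_2,D_3]=0$ and $D_2K_1=-G_3$.

The hypothesis reads $K_{1(0)}G_1=0$. With $\psi=K_{1(1)}G_1$, skewsymmetry gives $D_1K_1=\partial\psi$. Each $D_i$ is injective in positive weight, so $K_1=D_1\psi$. Then $D_1G_2=-\partial D_3\psi$, and hence $[D_1,D_2]=(D_1G_2)_{(0)}=0$. It follows that $G_2=D_3D_1\psi$ and $G_3=D_1D_2\psi$. From $D_1G_1=2L=D_1D_2D_3\psi$ we get $G_1=D_2D_3\psi$, and so $K_2=D_2\psi$. Put $K_3=D_3\psi$.

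Applying $D_i$ to the scalar $\psi_{(0)}\psi$ gives $\lb{K_i}\psi=0$. Applying $D_j$ to this gives
\[
\lb{K_i}{K_j}=-\lb{D_jD_i\psi}\psi .
\]
For $i=j=1$ we obtain $\psi_{(0)}\psi=-c/3$. For $i\neq j$ we obtain $K_{i(1)}K_j=\epsilon_{ijl}G_{l(1)}\psi$. The left side is symmetric in $i,j$, so $G_{l(1)}\psi=0$. We now know the first line of \eqref{eq:N3}, as well as $\lb L\psi=(\partial+\frac12\lambda)\psi$. All other brackets follow by repeated use of $\lb a{D_jb}=(-1)^{p(a)}\big(D_j\lb ab-\lb{D_ja}b\big)$.
\end{proof}

\subsection{SUSY affine algebras}

Let $\fl$ be a finite-dimensional Lie superalgebra with a nondegenerate even supersymmetric invariant form, and let $\kappa\neq0$. The SUSY affine algebra $\VV^\kappa(\bar\fl)$ is freely generated by elements $\bar a$ and $D\bar a$ for $a\in\fl$. Here $\bar a$ has weight $\frac12$ and parity opposite to $a$, and
\begin{equation}\label{eq:affine}
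\lb{\bar a}{\bar b}=(-1)^{p(a)}\kappa(a|b),\quad
\lb{D\bar a}{\bar b}=(-1)^{p(a)}\overline{[a,b]},\quad
\lb{D\bar a}{D\bar b}=D\overline{[a,b]}+\kappa\lambda(a|b).
\end{equation}
Let $\Phi$ be the free field subalgebra generated by the $\bar a$ alone. Zero modes identify $\Phi_1=S^2\bar\fl$ with the skew operators on $\fl$. For an even skew $A$, let $q_A\in\Phi_1$ be the element with $q_{A(0)}\bar a=\overline{Aa}$. By Wick's theorem, $q_{A(1)}q_B=\frac12\str(AB)$ in the quantum case. In the classical case $q_{A(1)}q_B=0$. Every even element of weight $1$ can be written uniquely as $q_A+D\bar y$ with $y\in\fl_{\bar0}$.

\begin{proposition}\label{prop:affine}
Let $G$ be any superconformal vector of $\VV^\kappa(\bar\fl)$ with $G_{(0)}=D$.
\begin{enumerate}
\item Let $J=q_A+D\bar y$ satisfy $G_{(1)}J=0$. Then $J$ is an $N=2$ structure if and only if $A$ is the involution of a Manin triple. In that case $[\ad y,A]=0$.
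\item Two $N=2$ structures $J_j=q_{A_j}+D\bar y_j$ satisfy $J_{1(0)}J_{2(0)}G=0$ if and only if $[\ad y_1,A_2]=A_2A_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the Kac--Todorov vector, (1) is essentially the result of \cite{SSTV,Par,CRS}. We need an arbitrary $G$, so we prove both parts in Section \ref{app:affine}.
\end{proof}

\section{SUSY $W$-algebras in low conformal weight}\label{sec:W}

Let $\WW=\WW^k(\bar\g,f)$ be the quantum or classical SUSY $W$-algebra. Put $\kappa=k+h^\vee$ in the quantum case and $\kappa=k$ in the classical case. We assume that the level is noncritical, that is, $\kappa\neq0$.

\subsection{The BRST complex}

We recall the facts we use from \cite[Section 4]{MRS} and, for the classical case, \cite[Section 5]{Suh}. The symbol $\varepsilon$ stands for fourth roots of unity that depend only on parities and on sign conventions. Their values play no role.

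The algebra $\WW$ is the cohomology of a complex $(C,Q)$. The differential $Q$ is an odd derivation that preserves weights and anticommutes with $D$. Besides weight and ghost number, $C$ is graded by the eigenvalues of $-\ad H$, which we call the \emph{degree}. We have $Q=Q_0+Q_1$, where $Q_0$ preserves the degree and $Q_1$, the part that involves $f$, raises it by $\frac12$.

\smallskip\noindent
(W1) There is a subcomplex $C_-$, freely generated as a SUSY algebra by elements $\bar a$ for $a\in\g(-j)$, $j\geq0$, and ghosts $\phi^b$ for $b\in\g(-j)$, $j>0$. Both have degree $j$. Their weights are $j+\frac12$ and $j$, and their ghost numbers are $0$ and $1$. The $\bar a$ are the building blocks $J_{\bar a}$ of \cite{MRS}, normalized to satisfy \eqref{eq:affine}. Moreover,
\begin{gather}
\lb{\bar a}{\phi^b}=0,\qquad (D\bar y)_{(0)}\phi^b=\phi^{[y,b]}\quad\text{for }y\in\g(0)_{\bar0},\label{eq:ghost}\\
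Q_1\bar a=\varepsilon\phi^{[f,a]},\qquad
Q_0\bar a=\varepsilon\kappa D\phi^a+\sum_\beta\varepsilon\,\phi^{u^\beta}\,\overline{[u_\beta,a]_{\leq0}} .\label{eq:Q}
\end{gather}
Here $\{u_\beta\}$ and $\{u^\beta\}$ are dual homogeneous bases of $\bigoplus_{j>0}\g(j)$ and $\bigoplus_{j<0}\g(j)$. The subscript $\leq0$ denotes projection to $\bigoplus_{j\leq0}\g(j)$, and $\phi^a=0$ for $a\in\g(0)$.

\smallskip\noindent
(W2) The complex $C$ is the tensor product of $C_-$ and a complex with cohomology $\CC$. Hence $C_-\subset C$ is a quasi-isomorphism. The proof is unchanged when $f$ is replaced by $0$ in the differential, so this also holds for $Q_0$. The algebra $\WW$ is the kernel of $Q$ on the part $C_-^0$ of ghost number zero.

\smallskip\noindent
(W3) An element $w\in\WW_\Delta$ with $\Delta>0$ has components of degree at most $\Delta-\frac12$. Its component of that degree is $\overline{\sigma(w)}$ for some $\sigma(w)\in\g^f$. The map $\sigma$ is onto $\g^f$, and homogeneous elements that map to a basis freely generate $\WW$ as a SUSY algebra.

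\smallskip\noindent
(W4) The algebra $\WW$ has a standard superconformal vector $G$, with $G_{(0)}=D$. In the quantum case it is the class of a cocycle $\tau\in C$ of degree zero, the sum of a shifted Kac--Todorov vector and a ghost term \cite{Song,SY}. On all of $C$ we have $\tau_{(0)}=D$, and $\frac12(D\tau)_{(1)}$ is the weight operator. In the classical case $G$ is given in \cite[Remark 4.1]{RSS}. Its degree zero part is the Kac--Todorov vector of $\g(0)$ plus a multiple of $\partial\bar H$.

\subsection{The Miura map}

The degree zero part of $C_-^0$ is $\VV^\kappa(\overline{\g(0)})$. Projection onto it is a homomorphism
\[
\mu:\WW\longrightarrow\VV^\kappa(\overline{\g(0)})
\]
that commutes with $D$. This is the Miura map \cite{MR,Song}. Its injectivity is known in the quantum case (see \cite[Section 3]{CKLSS}). We include a short argument for the weights we need, which covers both cases.

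\begin{proposition}\label{prop:miura}\leavevmode
\begin{enumerate}
\item The map $\mu$ is injective in weights at most $\frac32$.
\item The element $\mu(G)$ is a superconformal vector of $\VV^\kappa(\overline{\g(0)})$, and $\mu(G)_{(0)}=D$.
\item An even element $q_A+D\bar y$ lies in $\mu(\WW)$ if and only if $A$ and $v=[y,f]$ satisfy \eqref{eq:v}. Its preimage $w$ then has $\sigma(w)=\varepsilon\kappa^{-1}v$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Section \ref{app:miura}.
\end{proof}

\section{Additional SUSY structures on $W$-algebras}\label{sec:main}

\subsection{$N=2$ structures on $\WW^k(\bar\g,f)$}

\begin{theorem}\label{thm:bij}
For an $N=2$ structure $J$ on $\WW$, write $\mu(J)=q_A+D\bar y$. Then $J\mapsto A$ is a bijection from the $N=2$ structures on $\WW$ to the involutions of the Manin triples on $\g(0)$ adapted to $f$. With $v=f_--f_+$, we have
\begin{equation}\label{eq:y}
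[y,f]=v,\qquad [y,v]=f.
\end{equation}
\end{theorem}

\begin{proof}
Let $J$ be an $N=2$ structure. By Proposition \ref{prop:miura}(2), we can apply Proposition \ref{prop:affine}(1) to $\mu(G)$ and $\mu(J)$. Thus $A$ is the involution of a Manin triple $\fl_+\oplus\fl_-$, and $[\ad y,A]=0$. By Proposition \ref{prop:miura}(3), $v=[y,f]$ satisfies \eqref{eq:v}. Put $f_\pm=\frac12(f\mp v)$. Then \eqref{eq:v} says that
\[
[f_+,f_+]=[f_-,f_-],\qquad [f_\pm,\fl_\pm]=0.
\]
So $[f_+,f_+]$ commutes with both $\fl_+$ and $\fl_-$, and hence with $H$. As it lies in $\g(-1)$, it is zero. Therefore the triple is adapted. From $v=2[f,AH]$ and $[y,AH]=A[y,H]=0$ we get $[y,v]=2[v,AH]=2[f,H]=f$.

Suppose that two $N=2$ structures have the same $A$. Their images under $\mu$ differ by some $D\bar z$ that is killed by $\mu(G)_{(1)}$. By \eqref{eq:half}, $z=0$. By Proposition \ref{prop:miura}(1), the two structures coincide.

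Now let $A$ come from an adapted triple, and put $y_0=-2AH$. Then $[y_0,f]=f_--f_+$, so Proposition \ref{prop:miura}(3) gives an even $w\in\WW_1$ with $\mu(w)=q_A+D\bar y_0$. Define
\[
J=w-D(G_{(1)}w).
\]
By \eqref{eq:half}, $G_{(1)}J=0$. Also $\mu(J)=q_A+D\bar y$ for some $y$. Proposition \ref{prop:affine}(1) shows that $\mu(J_{(0)}^2G-G)=0$. Hence $J_{(0)}^2G=G$ by Proposition \ref{prop:miura}(1), and $J$ is an $N=2$ structure by Lemma \ref{lem:N2}.
\end{proof}

Together with Lemma \ref{lem:split} and Theorem \ref{thm:exist}, this proves our main result.

\begin{theorem}\label{thm:main}
At any noncritical level, the quantum or classical SUSY $W$-algebra $\WW^k(\bar\g,f)$ has an $N=2$ structure if and only if $\g$ has even rank and $\osp(1|2)$ lies in a subalgebra isomorphic to $\sll(2|1)$. Explicitly, this happens in exactly the following cases:
\begin{enumerate}
\item $\g=\sll(m|n)$ with $m+n$ odd, or $\g=\psl(n|n)$, and $f$ is arbitrary;
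\item $\g=\osp(m|2n)$ with $\lfloor m/2\rfloor+n$ even, and $f$ satisfies \eqref{eq:star};
\item $\g=F(4)$, and $\osp(1|2)$ lies in an $\sll(2|1)$-subalgebra.
\end{enumerate}
\end{theorem}

For example, the standard embedding $\sll(2|1)\subset\sll(3|1)$ gives no $N=2$ structure, while $\sll(2|1)\subset\sll(4|1)$ gives one.

\begin{corollary}\label{cor:free}
Let $J$ be an $N=2$ structure, and let $v=f_--f_+$. Suppose that $a_1,\dots,a_s$ are homogeneous elements such that the $a_i$ and $[v,a_i]$ form a basis of $\g^f$. Then any homogeneous $w_i\in\WW$ with $\sigma(w_i)=a_i$ freely generate $\WW$ as a $\CC[\partial,D,\tilde D]$-algebra.
\end{corollary}

\begin{proof}
Take the component of top degree in $\tilde Dw_i=\ii\,(DJ)_{(0)}w_i$. By \eqref{eq:affine} and Proposition \ref{prop:miura}(3), $\sigma(\tilde Dw_i)=\varepsilon\kappa^{-1}[v,a_i]$. Now apply (W3).
\end{proof}

The hypothesis holds for the principal embedding in $\sll(n+1|n)$, by \cite[Section 2.2]{RSS}.

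\subsection{$N=3$ structures on $\WW^k(\bar\g,f)$}

For the involution $A$ of an adapted triple, let $y_A$ be the element $y$ of Theorem \ref{thm:bij}. By \eqref{eq:y}, it is determined by the splitting up to an element of the centralizer $\fz$.

\begin{theorem}\label{thm:N3}
The $N=3$ structures on $\WW$ are in bijection with the pairs of adapted Manin triples whose involutions satisfy
\[
[\ad y_{A_1},A_2]=A_2A_1 .
\]
Every good $\osp(3|2)$-embedding gives an $N=3$ structure at every noncritical level. In particular, the quantum and classical SUSY $W$-algebras of $\osp(4m-2|4m-2)$, with $f$ as in Example \ref{ex:good}, have $N=3$ structures for all $m\geq2$.
\end{theorem}

\begin{proof}
The element $J_{1(0)}J_{2(0)}G$ has weight $\frac32$, so it vanishes if and only if its image under $\mu$ does. The first claim therefore follows from Lemma \ref{lem:N3}, Theorem \ref{thm:bij} and Proposition \ref{prop:affine}(2).

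For a good embedding, take $A_1,A_2$ from Proposition \ref{prop:good}. Both $y_{A_1}$ and $\ii\,r'$ lie in $\g(0)$ and satisfy \eqref{eq:y} with $v=\ii f_1$. Their difference centralizes $\osp(2|2)$, so it is zero. The required identity is then the one in Proposition \ref{prop:good}.
\end{proof}

\subsection{$N=2$ structures on $W^k(\g,F)$}

Let $W^k(\g,F)$ be the ordinary quantum $W$-algebra for the grading by $\ad H$, with $k\neq-h^\vee$. In this subsection only $E,H,F$ are given in advance. We use the following theorem of Linshaw, Song and Suh \cite{LSS}, as stated in \cite[Sections 1.3 and 3]{CKLSS}. If $E,H,F$ extend to an $\osp(1|2)$, then $\WW^k(\bar\g,f)$ is isomorphic as a vertex algebra to the tensor product of $W^k(\g,F)$ and the free field algebra on $\overline{\g^f(0)}$.

\begin{theorem}\label{thm:ordinary}
Consider the following condition:
\begin{equation}\label{eq:C}
E,H,F\text{ extend to an }\osp(1|2)\text{ such that }\g^f(0)=0\text{ and }f\text{ has a splitting.}
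\end{equation}
If \eqref{eq:C} holds, then $W^k(\g,F)$ is $N=2$ superconformal. Conversely, if $W^k(\g,F)$ has a superconformal vector and an $N=2$ structure for its usual weight grading, then \eqref{eq:C} holds. In terms of the natural module $V$, the embeddings in \eqref{eq:C} are:
\begin{enumerate}
\item the principal embedding in $\sll(n+1|n)$;
\item $\g=\psl(n|n)$, with $V=R_i\oplus R_j$ up to the parities of the summands, $i\neq j$ and $i+j+1=n$;
\item $\g=\osp(2n|2n)$ or $\osp(2n+1|2n)$, with $V$ a multiplicity-free sum of modules $R_j\oplus R_{j-1}$ and, in the second case, one further $R_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{app:ordinary}.
\end{proof}

The $N=2$ structures in case (1), and in case (2) with $j=0$, appear in \cite{CKLSS}.

\section{Open questions}\label{sec:open}

A superconformal vector for $N\geq4$ in the sense of \cite[Section 6]{RSS} would have weight $2-N/2\leq0$. None exists in $\WW$ with its standard grading, so Theorems \ref{thm:bij} and \ref{thm:N3} cover all extensions of $G$ of that kind. The small and large $N=4$ algebras are not of this form. It would be interesting to decide which embeddings of $\psl(2|2)$ and $D(2,1;\alpha)$ produce them.

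We have not classified the pairs $(\g,f)$ for which the identity in Theorem \ref{thm:N3} has a solution. When $\fz\neq0$, the element $y_A$ may depend on $k$, so solutions might occur at isolated levels. It also remains to determine when the generators in Corollary \ref{cor:free} can be chosen primary.

\appendix
\section{Proofs of Propositions and Theorems}

\subsection{Proof of Theorem \ref{thm:exist}}\label{app:exist}

The spaces $\g(j)$ and $\g(-j)$ are dual, so
\[
\dim\g(0)_{\bar0}\equiv\dim\g_{\bar0}\equiv\operatorname{rank}\g\pmod 2 .
\]
The two halves of a Manin triple are dual as well. Hence the conditions are necessary. This also settles $D(2,1;\alpha)$ and $G(3)$, which have rank $3$.

Call a splitting \emph{triangular} if its centralizer is nondegenerate and has the form $\fz=\fn_-\oplus\ft\oplus\fn_+$. Here $\ft$ is even and abelian, and $\fn_\pm$ are isotropic subalgebras that are normalized by $\ft$ and orthogonal to it. In this situation $\ft$ is nondegenerate, $\fn_+$ is dual to $\fn_-$, and $\fm_+$ is dual to $\fm_-$. So $\dim\ft\equiv\operatorname{rank}\g\pmod2$. If the rank is even, write $\ft=\ft_+\oplus\ft_-$ with $\ft_\pm$ isotropic. Then Proposition \ref{prop:z}, applied to $\fz_\pm=\ft_\pm\oplus\fn_\pm$, gives an adapted triple.

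It remains to decide when a splitting exists, and to find a triangular one in those cases.

\subsubsection{Some $\sll(2|1)$-modules}

We use the basis from Lemma \ref{lem:split}. By highest weight theory, the top $H$-eigenspace of a finite-dimensional simple module is a line. The eigenvalues $(j/2,u)$ of $(H,U)$ on it determine the module up to parity. Since $U$ commutes with $\sll_2$, the dual module has eigenvalues $(j/2,-u)$.

For $j\geq1$, the principal embedding $\sll(2|1)\subset\sll(j+1|j)$ extends $R_j$ to an $\sll(2|1)$-module $S_j$ \cite[Section 2]{RSS}. Every extension of $R_j$ has $u=\pm j$. Indeed, let $x$ be a top vector. The vectors $f_+x$ and $f_-x$ lie in one line and in different eigenspaces of $U$, so one of them is zero. Then $h_+x=0$ or $h_-x=0$, and $Ux=\mp2Hx$. In particular, $S_j$ is not self-dual.

Next, $\osp(2|2)\simeq\sll(2|1)$ acts on $T_j=\Lambda^j\CC^{2|2}$ and preserves a supersymmetric form. We have $T_0=R_0$, and $T_j=R_j\oplus R_{j-1}$ for $j\geq1$. The top vector has $u=0$. So no composition factor of $T_j$ is an extension of $R_j$ when $j\geq1$, and $T_j$ is simple. Thus the $T_j$ are, up to parity, all the self-dual simple modules.

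\subsubsection{Type $A$}\label{app:A}

By complete reducibility, an $\osp(1|2)$ in $\psl(n|n)$ lifts to $\sll(n|n)$. So in all cases we can write the natural module as $V=\bigoplus_jR_j\otimes M_j$. Let $\sll(2|1)$ act on $R_j$ as on $S_j$ for $j\geq1$, and trivially on $R_0$. This gives a splitting.

Both $\osp(1|2)$ and $\sll(2|1)$ have centralizer $\bigoplus_j\gl(M_j)$ in $\gl(V)$. By complete reducibility, $\g^f(0)$ is the image in $\g$ of the supertraceless part of this algebra. Hence $\fz=\g^f(0)$, which is nondegenerate. The diagonal and strictly triangular matrices in the $\gl(M_j)$ show that the splitting is triangular.

\subsubsection{Orthosymplectic type}

Suppose that a splitting exists, so that $\sll(2|1)$ acts on $V$ and preserves the form. We prove \eqref{eq:star} by induction on $\dim V$. The condition is preserved by orthogonal sums. It holds for each $T_j$, and it holds whenever all $p_j$ are even.

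Let $Y\subset V$ be a simple submodule. If $Y$ is nondegenerate, then it is some $T_j$, and $V=Y\oplus Y^\perp$. Otherwise $Y$ is isotropic. As an $\osp(1|2)$-module, $V$ is then the orthogonal sum of the $\sll(2|1)$-module $Y^\perp/Y$ and the hyperbolic module $Y\oplus Y^*$. All $p_j$ of the latter are even. In both cases the induction hypothesis gives \eqref{eq:star}.

Conversely, assume \eqref{eq:star}. For $j\geq1$ let $t_j\in\{0,1\}$ be the parity of $\sum_{i\geq j}p_i$. Then $p_j-t_j-t_{j+1}$ is even. By \eqref{eq:star}, it is nonnegative and $p_0\geq t_1$. Take superspaces $P_j$ of dimension $(\frac12(p_j-t_j-t_{j+1})\,|\,q_j)$ and an orthosymplectic space $V_0$ of dimension $(p_0-t_1|2q_0)$, all with trivial action. The $\sll(2|1)$-module
\[
V_0\ \oplus\bigoplus_{j:\,t_j=1}T_j\ \oplus\ \bigoplus_{j\geq1}\big((S_j\otimes P_j)\oplus(S_j\otimes P_j)^*\big)
\]
has the same numbers $(p_j,q_j)$ as $V$. So it is isometric to $V$ as an $\osp(1|2)$-module, and we obtain a splitting. The modules $T_0$ and $T_j,S_j,S_j^*$ for $j\geq1$ are pairwise nonisomorphic, even up to parity. By Schur's lemma,
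\[
\fz=\osp(V_0)\oplus\bigoplus_j\gl(P_j).
\]
Since $S_j$ has superdimension $\pm1$, the supertrace form of $V$ restricts to a nonzero multiple of the supertrace form on each summand. Hence the splitting is triangular.

\subsubsection{Type $F(4)$}\label{app:F4}

We show that every splitting is triangular, with $\dim\ft=2$. The odd roots are $\frac12(\pm\delta\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3)$, where up to a common factor $(\epsilon_i|\epsilon_j)=\delta_{ij}$ and $(\delta|\delta)=-3$. They form one Weyl group orbit.

Since $F(4)$ has defect one, every nonzero odd $x$ with $[x,x]=0$ is conjugate to a root vector under the group of $\g_{\bar0}$. This is a case of the Duflo--Serganova classification of such elements \cite{GHSS}. So the stabilizers of the lines $\CC f_+$ and $\CC e_-$ are parabolic subgroups, and they share a maximal torus. For its Lie algebra $\fh$, both $f_+$ and $e_-$ are root vectors. Their roots are opposite, because
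\[
(e_-|f_+)=(e_+|f_-)=-(E|F)\neq0 .
\]
We may assume that these roots are $\pm\alpha$, with $\alpha=\frac12(\delta+\epsilon_1+\epsilon_2+\epsilon_3)$. Then $h_+$ is a nonzero multiple of $\alpha$ under $\fh\simeq\fh^*$.

The roots $\epsilon_i-\epsilon_j$ give an $\sll(3)$ that commutes with $f_+$ and $e_-$. On the odd roots, $(\alpha|\cdot)$ takes each of the values $\pm\frac32$ once, each of $\pm1,\pm\frac12$ three times, and $0$ twice. Thus an eigenspace of $h_+$ in $\g_{\bar1}$ with nonzero eigenvalue is a trivial, standard or dual standard $\sll(3)$-module. The vectors $e_+$ and $f_-$ lie in two such eigenspaces, dual to each other, and they pair nontrivially. After conjugating $\fh$ by $SL(3)$, they are therefore root vectors too, with opposite roots.

Now our $\sll(2|1)$ is stable under $\fh$ and under the Chevalley automorphism, and so is $\fz$. Hence $\fz$ is the sum of $\ft=\fz\cap\fh$ and the root spaces for a set of roots closed under negation. The space $\ft$ is the orthogonal complement in $\fh$ of the nondegenerate plane $\CC h_++\CC h_-$. So $\fz$ is nondegenerate and $\dim\ft=2$. A choice of positive roots gives $\fn_\pm$. \qed

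\subsection{Proof of Proposition \ref{prop:good}}\label{app:good}

Declare $f_1,f_2,f_3$ orthonormal, and let $(u,w)$ be any orthonormal pair in their span. Then $u_\pm=\frac12(u\mp\ii w)$ is a splitting of $u$. All such pairs are conjugate under the group of $\so(3)$, so the centralizer $\fz$ of this splitting is zero. By Proposition \ref{prop:z} it has a unique adapted triple. Denote the involution of this triple by $\ii\,I(u,w)$.

The skew operator $I=I(u,w)$ is the only operator on $\g(0)$ with
\begin{equation}\label{eq:I}
I^2=-1,\qquad [u,Ia]=[w,a]\quad\text{for all }a\in\g(0).
\end{equation}
Indeed, \eqref{eq:I} forces the eigenspaces of $\ii\,I$ to centralize $u_\pm$, so they equal $\fm_\pm$. By uniqueness, $I(u,w)$ is equivariant under rotations, and $I(w,u)=I(u,-w)=-I(u,w)$.

Put $I_j=I(f,f_j)$ and $I^\theta=I(f,\cos\theta\,f_1+\sin\theta\,f_2)=e^{\theta\ad r}I_1e^{-\theta\ad r}$. We claim that
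\begin{equation}\label{eq:linear}
I^\theta=\cos\theta\,I_1+\sin\theta\,I_2 .
\end{equation}
Let $B$ be the difference of the two sides, and let $\pi$ be the orthogonal projection onto $\g^f(0)$. By \eqref{eq:I}, $B$ has image in $\g^f(0)$. As $B$ is skew, $B=\pi B\pi$. The isometry $e^{\theta\ad r}$ is the identity on $\g^f(0)$, so $\pi I^\theta\pi$ does not depend on $\theta$. But a half turn changes the sign of $I^\theta$. Hence $\pi I^\theta\pi=0$ for all $\theta$, and $B=0$.

Squaring \eqref{eq:linear} shows that $I_1$ and $I_2$ anticommute. So $(I_2I_1)^2=-1$, and
\[
[f_1,I_2I_1a]=[f,I_1I_2I_1a]=[f,I_2a]=[f_2,a].
\]
Thus $I(f_1,f_2)=I_2I_1$. By equivariance and antisymmetry, the analogue of \eqref{eq:linear} holds in the first argument:
\[
e^{\theta\ad r'}I_2e^{-\theta\ad r'}=I(\cos\theta\,f+\sin\theta\,f_1,\,f_2)=\cos\theta\,I_2+\sin\theta\,I_2I_1 .
\]
Differentiating at $\theta=0$ gives $[\ad r',I_2]=I_2I_1$. Since $A_j=\ii\,I_j$, this is the claim. \qed

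\subsection{Proof of Proposition \ref{prop:affine}}\label{app:affine}

For $a\in\fl$, subtract from $D\bar a$ the element of $\Phi_1$ whose zero mode has the same action on $\bar\fl$. The result $\hat a$ commutes with $\Phi$. By the PBW theorem, the weight $\frac32$ space is
\[
\hat\fl\,\bar\fl\ \oplus\ S^3\bar\fl\ \oplus\ \partial\bar\fl .
\]
Write $G=G'+G''+G'''$ accordingly. From $G_{(0)}\bar a=D\bar a$ and \eqref{eq:affine} we get
\begin{equation}\label{eq:Gparts}
G'_{(0)}\bar a=\hat a,\qquad \big((G''_{(0)}\bar a)_{(0)}\bar b\big)_{(0)}\bar d=\pm\kappa([a,b]|d).
\end{equation}

The derivation $\rho_A=q_{A(0)}$ kills $\hat\fl$ and acts by $A$ on $\bar\fl$, so it preserves the three summands. We have $[\rho_A,\rho_B]=\rho_{[A,B]}$ and $[(D\bar y)_{(0)},\rho_B]=\rho_{[\ad y,B]}$. By \eqref{eq:half}, any two elements $J_j=q_{A_j}+D\bar y_j$ therefore satisfy
\begin{equation}\label{eq:JJG}
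J_{2(0)}G=\rho_{A_2}G,\qquad J_{1(0)}J_{2(0)}G=\big(\rho_{A_1}\rho_{A_2}+\rho_{[\ad y_1,A_2]}\big)G .
\end{equation}
For $X\in\hat\fl\,\bar\fl$ we have $(\rho_AX)_{(0)}\bar a=-X_{(0)}\overline{Aa}$. So the component $X$ of $J_{1(0)}J_{2(0)}G$ in $\hat\fl\,\bar\fl$ satisfies
\begin{equation}\label{eq:T}
X_{(0)}\bar a=\widehat{Ta},\qquad T=A_2A_1-[\ad y_1,A_2].
\end{equation}

\subsubsection{Proof of (1)}

First let $A$ be any even skew involution. Its eigenspaces $\fl_\pm$ are isotropic, and $\fl_\pm^\perp=\fl_\pm$. In weight $\frac32$, the operator $\rho_A$ is diagonalizable. It equals $\pm3$ on $S^3\bar\fl_\pm$, and its other eigenvalues are $\pm1$. By \eqref{eq:Gparts}, the components of $G''$ in $S^3\bar\fl_+$ and $S^3\bar\fl_-$ vanish if and only if $([\fl_\pm,\fl_\pm]|\fl_\pm)=0$. Hence
\begin{equation}\label{eq:integrable}
\rho_A^2G=G\quad\Longleftrightarrow\quad\fl_+\text{ and }\fl_-\text{ are subalgebras.}
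\end{equation}

Suppose that $J$ is an $N=2$ structure. Then \eqref{eq:T} gives $A^2-[\ad y,A]=1$. Since $A^2$ is symmetric and $[\ad y,A]$ is skew, we get $A^2=1$ and $[\ad y,A]=0$. By \eqref{eq:JJG} and \eqref{eq:integrable}, $A$ comes from a Manin triple.

Conversely, suppose that $A$ comes from a Manin triple. By \eqref{eq:JJG}, \eqref{eq:integrable} and Lemma \ref{lem:N2}, it suffices to show that $\ad y$ preserves $\fl_+$ and $\fl_-$. By symmetry we treat only $\fl_+$. Since $\fl_+=\fl_+^\perp$, we must show that $(y|x)=0$ for $x=[a,b]$ with $a,b\in\fl_+$. We may assume that $x$ is even.

Applying the derivation $(D\bar a)_{(0)}$ to the scalar $G_{(1)}\bar b$ and using \eqref{eq:half}, we get $G_{(1)}\bar x=0$. Next, $J_{(1)}\bar x=0$ by weight, and $DJ=-J_{(0)}G=-\rho_AG$ because $G_{(1)}J=0$. Therefore
\[
J_{(1)}D\bar x=-(DJ)_{(1)}\bar x=(\rho_AG)_{(1)}\bar x=-G_{(1)}\overline{Ax}=-G_{(1)}\bar x=0 .
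\]
On the other hand, $J_{(1)}D\bar x=\kappa(y|x)+q_{A(1)}q_{\ad x}$. The last term is a multiple of
\[
\str(A\ad x)=\str_{\fl_+}(\ad x)-\str_{\fl/\fl_+}(\ad x).
\]
Both supertraces vanish, since $x$ is a commutator in $\fl_+$. Hence $(y|x)=0$.

\subsubsection{Proof of (2)}

The condition is necessary by \eqref{eq:T}. Assume it. Then $A_2A_1$ is skew, which means that $A_1A_2=-A_2A_1$. So $A_1,A_2,A_1A_2$ span a copy of $\sll_2$, and $\fl$ is a sum of doublets under it. By \eqref{eq:JJG},
\[
J_{1(0)}J_{2(0)}G=(\rho_{A_1}\rho_{A_2}-\rho_{A_1A_2})G .
\]
The operator on the right vanishes on every doublet. The weight $\frac32$ space is a sum of doublets and copies of $S^3\CC^2$. So it suffices to show that $G$ has zero component in each copy of $S^3\CC^2$.

By \eqref{eq:integrable}, such a component is a binary cubic fixed by $\rho_{A_1}^2$ and $\rho_{A_2}^2$. It is therefore divisible by both eigenvectors of $A_1$ and by both eigenvectors of $A_2$ in $\CC^2$. These four vectors are pairwise independent, so the cubic is zero. \qed

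\subsection{Proof of Proposition \ref{prop:miura}}\label{app:miura}

\subsubsection{Proof of (1)}

The component of lowest degree of an element of $\WW$ is killed by $Q_0$. So it suffices to show that $Q_0$ is injective on the part of $C_-^0$ of positive degree and weight at most $\frac32$. A homogeneous element of this part has one of two forms.

The first is $\bar a$, with $a\in\g(-\frac12)$ or $a\in\g(-1)$. If $Q_0\bar a=0$, the term $\kappa D\phi^a$ in \eqref{eq:Q} gives $a=0$.

The second is $w=D\bar b+\sum_i\bar x_i\bar d_i$, where $b,d_i\in\g(-\frac12)$ and $\{x_i\}$ is a homogeneous basis of $\g(0)$. Suppose that $Q_0w=0$, and expand $Q_0w$ in a PBW basis. Reordering produces only terms of type $\partial\phi$. The monomials of type $\phi\,D\bar x$ come only from $D\bar b$, and they vanish only if $[\g(\frac12),b]=0$. Since $([u,b]|H)=\frac12(u|b)$, this gives $b=0$. The monomials of type $\bar x\,D\phi$ then give $\sum_i\varepsilon\kappa\,\bar x_iD\phi^{d_i}=0$, so all $d_i$ vanish.

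\subsubsection{Proof of (2)}

In the classical case the claim follows from (W4), because $H$ is central in $\g(0)$.

In the quantum case, write $G-\tau=Q\eta$ with $\eta\in C$ of ghost number $-1$. The left side has no component of negative degree. So if the lowest component of $\eta$ has negative degree, it is $Q_0$-closed. By (W2) it then equals $Q_0\eta'$ for some $\eta'$ of the same degree, and we may replace $\eta$ by $\eta-Q\eta'$. After finitely many steps $\eta$ has no component of negative degree. Taking degree zero gives $\mu(G)-\tau=Q_0\eta_0$.

Every $w\in\VV^\kappa(\overline{\g(0)})$ is $Q_0$-closed by \eqref{eq:Q}. If $w$ has weight $\Delta$, it follows from (W4) that
\[
\mu(G)_{(0)}w-Dw\qquad\text{and}\qquad \tfrac12(D\mu(G))_{(1)}w-\Delta w
\]
are $Q_0$-exact in $C$. They lie in $C_-^0$, and $C_-$ has no elements of ghost number $-1$. So both are zero by (W2). The brackets of $\mu(G)$ and $\mu(L)$ are correct because $\mu$ is a homomorphism.

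\subsubsection{Proof of (3)}

The even elements of weight $1$ in $C_-^0$ with the given degree zero part are
\[
w=\bar u+q_A+D\bar y,\qquad u\in\g(-\tfrac12)_{\bar1}.
\]
By \eqref{eq:ghost} and \eqref{eq:Q},
\[
Qw=\varepsilon\phi^{[f,u]}+\big(\varepsilon\kappa D\phi^u+\varepsilon D\phi^{[f,y]}\big)+Z,
\]
where $Z$ is a combination of monomials $\phi^b\bar x$ with $b\in\g(-\frac12)$ and $x\in\g(0)$. So $Qw=0$ if and only if each of these three parts vanishes. The second part vanishes for exactly one $u$, namely $u=\varepsilon\kappa^{-1}v$. For this $u$, the first part vanishes if and only if $[f,v]=0$.

Assume that the first two parts vanish. The form on $\g(0)$ is nondegenerate, so $Z=0$ if and only if $(Qw)_{(0)}\bar a=0$ for all $a\in\g(0)$. By \eqref{eq:affine} and \eqref{eq:ghost}, we have $w_{(0)}\bar a=\overline{Aa+[y,a]}$ and $w_{(0)}\phi^b=\phi^{[y,b]}$. Since $A$ and $\ad y$ preserve parity,
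\[
(Qw)_{(0)}\bar a=Q(w_{(0)}\bar a)-w_{(0)}Q\bar a
=\varepsilon\phi^{[f,Aa]+[f,[y,a]]-[y,[f,a]]}=\varepsilon\phi^{[f,Aa]-[v,a]} .
\]
This gives the second condition in \eqref{eq:v}. \qed

\subsection{Proof of Theorem \ref{thm:ordinary}}\label{app:ordinary}

Assume \eqref{eq:C}. Then $\fz\subset\g^f(0)=0$, so Proposition \ref{prop:z} gives an adapted triple. By Theorem \ref{thm:bij}, $\WW^k(\bar\g,f)$ has an $N=2$ structure. By \cite{LSS}, this algebra is isomorphic to $W^k(\g,F)$.

For the converse we use the structure of $W=W^k(\g,F)$ from \cite{KW04}. It is freely generated by fields $J^{\{a\}}$ of weight $1+j$, for $a\in\g^F(-j)$, whose leading terms are the currents $J^{(a)}$. In particular $W_{1/2}=0$. Taking the linear leading term defines maps $\sigma:W_\Delta\to\g^F(1-\Delta)$. They are bijective for $\Delta=1,\frac32$, and they kill total derivatives. Comparing components of top degree gives
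\[
\sigma(w_{(0)}w')=[\sigma(w),\sigma(w')]\qquad\text{for }w\in W_1\cup W_{3/2},\ w'\in W_{3/2}.
\]
By \cite{KW22}, $\sigma$ sends the standard conformal vector $L^{\rm st}$ to a nonzero multiple of $F$.

Let $J,G^\pm,L$ be an $N=2$ structure for the usual grading, and put $x=L-L^{\rm st}$. Then $x_{(1)}=0$, and skewsymmetry gives $0=x_{(1)}L\equiv2x$ modulo $\partial W$. Hence $\sigma(L)=\sigma(L^{\rm st})$. By \eqref{eq:N2}, for a suitable $t\neq0$ the elements $f_\pm=t\sigma(G^\pm)$ satisfy
\[
[f_\pm,f_\pm]=0,\qquad [f_+,f_-]=-F.
\]
The proof of Lemma \ref{lem:split} uses only these relations. So $f=f_++f_-$ extends $E,H,F$ to an $\osp(1|2)$, and $f$ has a splitting.

Let $a\in\g^f(0)$ and $w=J^{\{a\}}$. Then $\sigma(w_{(0)}G)=0$, so $w_{(0)}G=0$. Also $w_{(1)}G\in W_{1/2}=0$. By skewsymmetry $Dw=0$, so $\partial w=0$ and $a=0$. This proves \eqref{eq:C}.

It remains to derive the list. Condition \eqref{eq:C} gives an adapted triple, so the rank is even. This excludes $D(2,1;\alpha)$ and $G(3)$. Section \ref{app:F4} excludes $F(4)$, since there $\fz\neq0$. By Section \ref{app:A}, the dimension of $\g^f(0)$ is $\sum_j(\dim M_j)^2-1$ for $\sll(m|n)$ and $\sum_j(\dim M_j)^2-2$ for $\psl(n|n)$. This gives (1) and (2).

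For $\osp(V)$ we have $\g^f(0)=\bigoplus_j\osp(p_j|2q_j)$, which is zero if and only if $V$ is multiplicity free. In that case \eqref{eq:star} says that the summands, read from the largest, pair off as $R_j\oplus R_{j-1}$, possibly leaving $R_0$. Since $R_j\oplus R_{j-1}$ has dimension $(2j|2j)$, this gives (3). \qed

\begin{thebibliography}{99}

\bibitem{AIS} C.~Ahn, E.~Ivanov, A.~Sorin, $N=2$ affine superalgebras and Hamiltonian reduction in $N=2$ superspace, arXiv:hep-th/9508005.

\bibitem{CKLSS} T.~Creutzig, V.~Kovalchuk, A.~R.~Linshaw, A.~Song, U.~R.~Suh, Universal $2$-parameter $\mathcal N=2$ supersymmetric $\mathcal W_\infty$-algebra, arXiv:2604.20750.

\bibitem{CKLSS2} T.~Creutzig, V.~Kovalchuk, A.~R.~Linshaw, A.~Song, U.~R.~Suh, $D_4$-ality of $\mathcal N=2$ $\mathcal W$-superalgebras, arXiv:2612.08865.

\bibitem{CRS} T.~Creutzig, P.~B.~R{\o}nne, V.~Schomerus, $N=2$ superconformal symmetry in super coset models, \emph{Phys. Rev. D} 80 (2009).

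\bibitem{CSY} T.~Creutzig, U.~R.~Suh, S.~Yoon, Supersymmetric semi-infinite cohomology and $N=2$ superconformal structures, arXiv:2610.04434.

\bibitem{DRS} F.~Delduc, E.~Ragoucy, P.~Sorba, Super-Toda theories and $W$-algebras from superspace Wess--Zumino--Witten models, \emph{Comm. Math. Phys.} 146 (1992), 403--426.

\bibitem{EH} J.~Evans, T.~Hollowood, Supersymmetric Toda field theories, \emph{Nuclear Phys. B} 352 (1991).

\bibitem{GSS} N.~Genra, A.~Song, U.~R.~Suh, Principal SUSY and nonSUSY $W$-algebras and their Zhu algebras, preprint, 2025.

\bibitem{Get} E.~Getzler, Manin pairs and topological field theory, \emph{Ann. Physics} 237 (1995).

\bibitem{GHSS} M.~Gorelik, C.~Hoyt, V.~Serganova, A.~Sherman, The Duflo--Serganova functor, vingt ans apr\`es, \emph{J. Indian Inst. Sci.} 102 (2022).

\bibitem{HK} R.~Heluani, V.~G.~Kac, Supersymmetric vertex algebras, \emph{Comm. Math. Phys.} 271 (2007), 103--178.

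\bibitem{Kac} V.~G.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., Amer. Math. Soc., 1998.

\bibitem{KW04} V.~G.~Kac, M.~Wakimoto, Quantum reduction and representation theory of superconformal algebras, \emph{Adv. Math.} 185 (2004), 400--458.

\bibitem{KW22} V.~G.~Kac, M.~Wakimoto, On free field realization of quantum affine $W$-algebras, arXiv:2110.15476.

\bibitem{LSS} A.~R.~Linshaw, A.~Song, U.~R.~Suh, comparison theorem for SUSY and ordinary $W$-algebras, quoted from \cite[Sections 1.3 and 3]{CKLSS}.

\bibitem{MR} J.~O.~Madsen, E.~Ragoucy, Quantum Hamiltonian reduction in superspace formalism, \emph{Nuclear Phys. B} 429 (1994), 277--290.

\bibitem{MRS} A.~Molev, E.~Ragoucy, U.~R.~Suh, Supersymmetric $W$-algebras, \emph{Lett. Math. Phys.} 111 (2021), Paper No.~6.

\bibitem{Par} S.~E.~Parkhomenko, Extended superconformal current algebras and finite-dimensional Manin triples, \emph{Sov. Phys. JETP} 75 (1992).

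\bibitem{RSeS} E.~Ragoucy, A.~Sevrin, P.~Sorba, Strings from $N=2$ gauged Wess--Zumino--Witten models, \emph{Comm. Math. Phys.} 181 (1996), 91--129.

\bibitem{RSS} E.~Ragoucy, A.~Song, U.~R.~Suh, $N=2$ supersymmetric structures on classical $W$-algebras, arXiv:2305.08087.

\bibitem{Song} A.~Song, Free field realization of supersymmetric $W$-algebras, arXiv:2404.05275.

\bibitem{SSTV} P.~Spindel, A.~Sevrin, W.~Troost, A.~Van Proeyen, Extended supersymmetric $\sigma$-models on group manifolds I, \emph{Nuclear Phys. B} 308 (1988).

\bibitem{Suh} U.~R.~Suh, Structures of (supersymmetric) classical $W$-algebras, \emph{J. Math. Phys.} 61 (2020), 111701.

\bibitem{SY} U.~R.~Suh, S.~Yoon, Supersymmetric extension of universal enveloping vertex algebras, arXiv:2308.00693.

\end{thebibliography}
\end{document}
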